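\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{maintheo}[theo]{Main Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{observation}[theo]{Observation}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\om}{\omega}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\subs}{\subseteq}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pom}{\mathcal{P}(\omega)/\mathrm{fin}}

\begin{document}

\title{Tall distributivity matrices from short trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E35, 03E17}

\keywords{cardinal characteristics; distributivity matrices; base matrices; Cohen forcing}

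\begin{abstract}
We give a short proof of the theorem of Fischer, Koelbing, and Wohofsky that a distributivity matrix can have regular height larger than~$\h$. We label the nodes of a tree of height~$\om_1$ by ordinals, and take as the $\xi$th level of the matrix the topmost nodes with label at least~$\xi$. The same device yields, in ZFC, base matrices of all regular heights between $\h$ and~$\cc$, which answers a question of Brendle.
\end{abstract}

\maketitle

\section{Introduction}

Countably many mad families on~$\om$ always have a common refinement.\footnote{The terminology is explained in Section~\ref{sec:preliminaries}.} The least number of mad families for which this can fail is~$\h$, the distributivity number of the Boolean algebra~$\Pom$, introduced by Balcar, Pelant, and Simon~\cite{BPS}. If the families are required to refine one another, then it is no longer obvious that a failure at~$\h$ leads to failures at larger regular cardinals.

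\begin{defi}
A sequence $\langle A_\xi \mid \xi<\lambda\rangle$ of mad families is a \emph{refining system of height~$\lambda$} if $A_\eta$ refines $A_\xi$ for all $\xi\leq\eta<\lambda$. It is a \emph{distributivity matrix} if, in addition, no mad family refines all the~$A_\xi$.
\end{defi}

Fischer, Koelbing, and Wohofsky~\cite{FKW} showed that regular heights above~$\h$ do occur. Our aim is to give a simple proof of their result:

\begin{maintheo}\label{maintheo}
Suppose that $V_0$ satisfies ZFC and GCH, and that $\lambda$ and $\mu$ are cardinals of~$V_0$ with $\lambda$ regular, $\cf(\mu)>\om$, and $\om_1<\lambda\leq\mu$. Then $V_0$ has a c.c.c.\ (so cofinality preserving) extension~$W$ which satisfies $\om_1=\h=\bfrak<\cc=\mu$ and contains a distributivity matrix of height~$\lambda$.
\end{maintheo}

In~\cite{FKW}, the matrix is added by a finite support iteration, and $\bfrak$ is kept small by a preservation argument for $\mathcal{B}$-Canjar filters. The simplest earlier proof we know, and the work closest to ours, is due to Brendle~\cite{Brendle}. He proved that there is a base matrix of regular uncountable height $\lambda\leq\cc$ whenever the splitting number~$\sfrak$ is at most~$\lambda$, or there is no strictly $\subs^*$-decreasing sequence of length~$\lambda$. In particular, he discovered that the Cohen model can serve as~$W$. He builds all $\lambda$ levels together, one set at a time, in a recursion of length~$\cc$. To continue at a given stage, he has to find a level which is not yet maximal below a given set, and a new set for that level which respects all earlier levels. This is achieved by a perfect tree argument, combined with a splitting family or with the absence of long chains.

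We also use the Cohen model, but we obtain the $\lambda$ levels by an explicit definition. Take a refining system of height~$\om_1$, view it as a tree, and label its nodes by ordinals below~$\lambda$. Let $A_\xi$ consist of the topmost nodes with label at least~$\xi$. These families are automatically almost disjoint and refining. They have no common refinement, since an infinite set lies below at most $\om_1$ nodes, and the labels of these nodes are bounded in~$\lambda$. They are maximal as soon as large labels occur everywhere (see Section~\ref{sec:stretching}). To arrange this, we regard $\om_1$ Cohen reals as sequences of rationals, take as nodes sets along which these sequences converge, and read off the labels from the limits (see Section~\ref{sec:Cohen}). No bookkeeping or perfect tree argument is involved, and we rely only on the Bolzano--Weierstrass theorem and the basic theory of Cohen forcing.

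Labelling a tree of mad families by ordinals is a classical idea: this is how the base matrix theorem of~\cite{BPS} is used to show that $\Pom$ collapses $\cc$ to~$\h$. The link between convergent subsequences and cardinals such as $\sfrak$ and $\h$ is classical as well (see~\cite{Blass}). Our contribution is to use such labels to rearrange the nodes into a taller matrix.

Section~\ref{sec:discussion} is not needed for Main Theorem~\ref{maintheo}. In Section~\ref{sec:spectrum}, we apply the same argument to a base matrix of height~$\h$ and determine the possible regular heights in ZFC. In Section~\ref{sec:branches}, we compare the branches of our matrices with those of the generic matrix of~\cite{FKW}.

\section{Preliminaries}\label{sec:preliminaries}

The letters $a$, $b$, $x$, $y$ range over the set $[\om]^\om$ of infinite subsets of~$\om$. We write $x\subs^* a$ if $x\setminus a$ is finite, and call $x$ and $a$ \emph{compatible} if $x\cap a$ is infinite. A set $D\subs[\om]^\om$ is \emph{dense} if for every~$x$ there is $b\in D$ with $b\subs^* x$. A family $A\subs[\om]^\om$ is \emph{almost disjoint} if no two distinct members are compatible, and \emph{mad} if, moreover, every~$x$ is compatible with a member of~$A$.\footnote{As in~\cite{FKW}, finite mad families are allowed. This makes no difference: all levels of a matrix become infinite if we pass to the infinite intersections of their members with the members of one fixed infinite mad family.} As usual, $\bfrak$ is the least size of a subset of $\om^\om$ which is unbounded with respect to eventual domination.

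Let us say that $A$ \emph{captures}~$x$ if $x\subs^* a$ for some $a\in A$. A family $B$ \emph{refines}~$A$ if $A$ captures every member of~$B$. A refining system is \emph{normal} if no~$x$ is captured by all of its levels. A normal system is a distributivity matrix, because any member of a common refinement would be captured by all levels. A \emph{base matrix} is a distributivity matrix whose levels have dense union.

The following two facts are standard. Together they show that $\om_1\leq\h$.

\begin{lemm}\label{lemm:basic}
\leavevmode
\begin{enumerate}
\item Every dense set contains a mad family.
\item Given countably many mad families, the sets which are captured by all of them form a dense set.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), take a family which is maximal among the almost disjoint subfamilies of the dense set. For (2), let $M_n$, $n<\om$, be mad, and let $x_0\in[\om]^\om$. Put $x_{n+1}:=x_n\cap a_n$, where $a_n\in M_n$ is compatible with~$x_n$, and pick pairwise distinct $k_n\in x_n$. Then $\{k_n\mid n<\om\}\subs x_0$ is captured by every~$M_n$.
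\end{proof}

A refining system $\langle B_\alpha\mid\alpha<\kappa\rangle$ gives rise to a tree which grows downwards. Its \emph{nodes} are the pairs $(\alpha,b)$ with $\alpha<\kappa$ and $b\in B_\alpha$. A node $(\beta,a)$ is \emph{above} $(\alpha,b)$ if $\beta\leq\alpha$ and $b\subs^* a$; so every node is above itself, and all other nodes above it lie on earlier levels. We have:
\begin{equation}\label{eq:tree}
\text{If the sets of two nodes are compatible, one node is above the other.}
\end{equation}
Indeed, let the nodes be $(\beta,a)$ and $(\alpha,b)$ with $\beta\leq\alpha$. There is $a'\in B_\beta$ with $b\subs^* a'$. This $a'$ is compatible with~$a$, so $a'=a$.

\section{Stretching a refining system}\label{sec:stretching}

In this section, we turn a short tree with suitable labels into a tall matrix.

\begin{lemm}\label{lemm:stretching}
Let $\kappa<\lambda$ be infinite cardinals with $\lambda$ regular. Let $\langle B_\alpha\mid\alpha<\kappa\rangle$ be a refining system in which each node $(\alpha,b)$ carries a label $\ell(\alpha,b)<\lambda$. Assume that
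\begin{enumerate}
\item[$(*)$] for all $x\in[\om]^\om$ and $\xi<\lambda$, there is a node $(\alpha,b)$ such that $b$ is compatible with~$x$ and $\ell(\alpha,b)\geq\xi$.
\end{enumerate}
Then there is a normal distributivity matrix $\langle A_\xi\mid\xi<\lambda\rangle$ whose levels are subsets of $\bigcup_{\alpha<\kappa}B_\alpha$.
\end{lemm}

\begin{proof}
Call a node \emph{$\xi$-topmost} if its label is at least~$\xi$, while all other nodes above it have label less than~$\xi$. Let
\[
A_\xi:=\{a\mid \text{$(\alpha,a)$ is a $\xi$-topmost node for some $\alpha<\kappa$}\}.
\]
For every node $(\alpha,b)$,
\begin{equation}\label{eq:capture}
\text{if $\ell(\alpha,b)\geq\xi$, then $A_\xi$ captures $b$.}
\end{equation}
To see this, consider the nodes above $(\alpha,b)$ with label at least~$\xi$: the one on the earliest level is $\xi$-topmost. Now we check the four required properties.

\emph{$A_\xi$ is almost disjoint.} If two $\xi$-topmost nodes have compatible sets, then one is above the other by~\eqref{eq:tree}, so they are equal.

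\emph{$A_\xi$ is mad.} Given~$x$, take $(\alpha,b)$ as in~$(*)$. By~\eqref{eq:capture}, there is $a\in A_\xi$ with $b\subs^* a$, and this $a$ is compatible with~$x$.

\emph{$A_\eta$ refines $A_\xi$ for $\xi\leq\eta$.} An $\eta$-topmost node has label at least~$\xi$, so \eqref{eq:capture} applies to it.

\emph{The system is normal.} Given~$x$, each level $B_\alpha$ has at most one member~$b$ with $x\subs^* b$. Hence there are at most $\kappa$ nodes $(\alpha,b)$ with $x\subs^* b$. Since $\lambda>\kappa$ is regular, some $\xi<\lambda$ is larger than all their labels. Then $A_\xi$ does not capture~$x$.
\end{proof}

\section{Labels from Cohen reals}\label{sec:Cohen}

We now prove Main Theorem~\ref{maintheo}. We first recall what we need about the Cohen model, and then find in it a tree of height~$\om_1$ which satisfies~$(*)$.

\subsection{Definition of the model}

Let $V_0$, $\lambda$, and $\mu$ be as in Main Theorem~\ref{maintheo}. Let $\CC_\mu$ be the c.c.c.\ forcing of finite partial functions from $\mu\times\om$ to~$\om$, let $G$ be $\CC_\mu$-generic over~$V_0$, and let $W:=V_0[G]$. For $\alpha<\mu$, the Cohen real $c_\alpha\in\om^\om$ is given by $c_\alpha(n):=(\bigcup G)(\alpha,n)$. The next lemma is well known (see \cite{Kunen} and~\cite{Blass}).

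\begin{lemm}\label{lemm:Cohen}
In $W$, we have $\cc=\mu$ and $\bfrak=\om_1$, and for every $x\in[\om]^\om$ there is $\alpha<\om_1$ with $c_\alpha[x]=\om$.
\end{lemm}

\begin{proof}
The $c_\alpha$ are pairwise distinct. By GCH and $\cf(\mu)>\om$, there are only $\mu^{\aleph_0}=\mu$ nice names for reals in~$V_0$. So $\cc=\mu$ in~$W$.

Let $x\in[\om]^\om$ and $g\in\om^\om$ be in~$W$. By the c.c.c., there is a countable $I\subs\mu$ in~$V_0$ such that $x,g\in V_0[\langle c_\beta\mid\beta\in I\rangle]$. Fix $\alpha\in\om_1\setminus I$. By the product lemma, $c_\alpha$ is Cohen generic over this model. For each $k<\om$, any finite partial function from $\om$ to~$\om$ can be extended so that it takes the value~$k$ at a point of~$x$ and exceeds~$g$ at a point beyond~$k$. Hence $c_\alpha[x]=\om$, and $g$ does not eventually dominate~$c_\alpha$. As $g$ was arbitrary, $\{c_\alpha\mid\alpha<\om_1\}$ is unbounded, so $\bfrak=\om_1$.
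\end{proof}

\subsection{The tree and its labels}

Work in~$W$. Let $Q=\{q_k\mid k<\om\}$ be the set of rationals in $[0,1]$. For $\alpha<\om_1$, define $s_\alpha\colon\om\to Q$ by $s_\alpha(n):=q_{c_\alpha(n)}$. By Lemma~\ref{lemm:Cohen},
\begin{equation}\label{eq:onto}
\text{for every $x\in[\om]^\om$ there is $\alpha<\om_1$ with $s_\alpha[x]=Q$.}
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{maintheo}]
Choose mad families $B_\alpha$ by recursion on $\alpha<\om_1$, as follows. Consider the sets~$b$ which are captured by every $B_\beta$ with $\beta<\alpha$ and for which $\lim_{n\in b}s_\alpha(n)$ exists. By Lemma~\ref{lemm:basic}(2) and the Bolzano--Weierstrass theorem, they form a dense set. Using Lemma~\ref{lemm:basic}(1), let $B_\alpha$ be any mad family of such sets.

Then $\langle B_\alpha\mid\alpha<\om_1\rangle$ is a refining system. If $s_\alpha[x]=Q$, then $s_\alpha$ does not converge along~$x$, so $B_\alpha$ does not capture~$x$. By~\eqref{eq:onto}, the system is normal, and hence $\h=\om_1$. Together with Lemma~\ref{lemm:Cohen}, this gives $\om_1=\h=\bfrak<\cc=\mu$.

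Since $\lambda\leq\cc$, there is a surjection $\pi\colon[0,1]\to\lambda$. Label the nodes by
\[
\ell(\alpha,b):=\pi\Bigl(\lim_{n\in b}s_\alpha(n)\Bigr).
\]
To verify~$(*)$, let $x\in[\om]^\om$ and $\xi<\lambda$. Fix $r\in[0,1]$ with $\pi(r)=\xi$, and $\alpha<\om_1$ with $s_\alpha[x]=Q$. Every neighbourhood of~$r$ contains infinitely many elements of~$Q$, so there is an infinite $y\subs x$ along which $s_\alpha$ converges to~$r$. Let $b\in B_\alpha$ be compatible with~$y$, and hence with~$x$. Then
\[
\lim_{n\in b}s_\alpha(n)=\lim_{n\in b\cap y}s_\alpha(n)=r,
\]
so $\ell(\alpha,b)=\xi$. Thus Lemma~\ref{lemm:stretching}, with $\kappa=\om_1$, provides a distributivity matrix of height~$\lambda$.
\end{proof}

\section{Further discussion and a question}\label{sec:discussion}

We close with another application of Lemma~\ref{lemm:stretching}, and with a limitation of the method.

\subsection{The spectrum of heights in ZFC}\label{sec:spectrum}

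In~\cite{FKW}, the set of regular heights of distributivity matrices is called the \emph{distributivity spectrum}. Brendle asks in the last section of~\cite{Brendle} whether, consistently, some regular $\lambda$ with $\h<\lambda<\cc$ is not the height of a base matrix, or of a distributivity matrix. The answer to both versions is negative. Here, and only here, we use the base matrix theorem:

\begin{theo}[Balcar--Pelant--Simon \cite{BPS}; see also {\cite[Theorem~6.20]{Blass}}]\label{theo:BPS}
There is a base matrix of height~$\h$.
\end{theo}

\begin{theo}\label{theo:spectrum}
For an infinite regular cardinal~$\lambda$, the following are equivalent:
\begin{enumerate}
\item $\h\leq\lambda\leq\cc$.
\item There is a base matrix of height~$\lambda$.
\item There is a distributivity matrix of height~$\lambda$.
\end{enumerate}
\end{theo}

\begin{proof}
Assume~(1), and let $\langle B_\alpha\mid\alpha<\h\rangle$ be a base matrix. To prove~(2), we may suppose that $\lambda>\h$. For each~$x$, there are $\cc$ many nodes $(\alpha,b)$ with $b\subs^* x$: take an almost disjoint family of $\cc$ subsets of~$x$, and a node below each of its members. So we can enumerate the pairs $(x,\xi)\in[\om]^\om\times\lambda$ in order type~$\cc$ and assign to each pair a node $(\alpha,b)$ with $b\subs^* x$ which has not been used before. Give this node the label~$\xi$, and give all unused nodes the label~$0$. Then $(*)$ holds. Let $\langle A_\xi\mid\xi<\lambda\rangle$ be the normal matrix from Lemma~\ref{lemm:stretching}.

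It remains to see that $\bigcup_{\xi<\lambda}A_\xi$ is dense. Given~$x$, pick a node $(\alpha,b)$ with $b\subs^* x$, then $\xi$ such that $A_\xi$ does not capture~$b$, and then $a\in A_\xi$ compatible with~$b$. By~\eqref{eq:tree}, either $b\subs^* a$ or $a\subs^* b$. The choice of~$\xi$ excludes the first case, so $a\subs^* x$.

Clearly, (2) implies~(3). Finally, let $\langle A_\xi\mid\xi<\lambda\rangle$ be any distributivity matrix. Then $\h\leq\lambda$ by the definition of~$\h$. For each~$x$ which is not captured by all levels, fix $\xi_x$ such that $A_{\xi_x}$ does not capture~$x$. If $\lambda>\cc$, there is $\eta<\lambda$ above all the~$\xi_x$. No such~$x$ belongs to~$A_\eta$, since $A_\eta$ refines~$A_{\xi_x}$. So $A_\eta$ is a common refinement, a contradiction.
\end{proof}

\subsection{Cofinal branches}\label{sec:branches}

A \emph{branch} through a matrix $\langle A_\xi\mid\xi<\lambda\rangle$ is a $\subs^*$-decreasing sequence $\langle a_\xi\mid\xi<\delta\rangle$ with $\delta\leq\lambda$ and $a_\xi\in A_\xi$; it is \emph{cofinal} if $\delta=\lambda$. The generic matrix of~\cite{FKW} has a feature which is not part of Main Theorem~\ref{maintheo}: each of its branches extends to a cofinal one. Neither Brendle's proof nor ours gives this. In fact, our matrices are at the other extreme:

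\begin{observation}
A matrix as in the conclusion of Lemma~\ref{lemm:stretching} has no cofinal branch.
\end{observation}

\begin{proof}
Suppose that $\langle a_\xi\mid\xi<\lambda\rangle$ is a branch. Since $\lambda>\kappa$ is regular, a single $B_\alpha$ contains $a_\xi$ for unboundedly many~$\xi$. These $a_\xi$ are pairwise compatible, so they are all the same set. This set is captured by every level, contradicting normality.
\end{proof}

A cofinal branch through a normal matrix is a \emph{tower}, that is, a $\subs^*$-decreasing sequence without a lower bound in $[\om]^\om$. Our method does not decide whether the lack of towers is the only obstacle to matrices of the kind constructed in~\cite{FKW}.

\begin{ques}
Suppose that $\lambda>\h$ is regular and that there is a tower of length~$\lambda$. Must there be a normal distributivity matrix of height~$\lambda$ in which every branch extends to a cofinal one?
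\end{ques}

\end{document}
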